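\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title{The peripheral subgroups of orientable surfaces in the 4-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the realization problem for peripheral subgroups of orientable knotted surfaces. In genus $g$, the groups that occur are exactly the products $H\times\Z$ with $H$ a recursively presented quotient of the genus $g$ surface group, in both the smooth and the locally flat category. This follows from a four-dimensional form of Higman's embedding theorem: for $g\geq1$, any homomorphism from the surface group to a finitely presented group $G$ is the push-off map of a smooth genus $g$ surface in $S^4$ whose group contains $G$.
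\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper, we determine in every genus which groups are peripheral subgroups of orientable knotted surfaces.

\begin{thm}\label{thm:main}
Let $\Sigma$ be a closed, connected, oriented surface.
\begin{enumerate}
\item A group is the peripheral subgroup of a smooth embedding of $\Sigma$ in $S^4$ if and only if it is isomorphic to $H\times\Z$ for a recursively presented quotient $H$ of $\pi_1(\Sigma)$.
\item A normal subgroup of $\pi_1(\Sigma)$ is the kernel of the push-off map of a smooth embedding of $\Sigma$ in $S^4$ if and only if it is recursively enumerable.
\end{enumerate}
Both statements also hold for locally flat embeddings.
\end{thm}

Let $X$ be the exterior of an oriented surface $F\subset S^4$. The \emph{peripheral subgroup} of $F$ is the image of $\pi_1(\partial X)$ in $\pi_1(X)$. Each element of $\pi_1(F)$ has a unique lift to $\pi_1(\partial X)$ with linking number zero with $F$, and this defines the \emph{push-off map} $\varphi_F\colon\pi_1(F)\to\pi_1(X)$. The peripheral subgroup is the direct product of the image of $\varphi_F$ and the infinite cyclic group generated by a meridian. A subgroup of $\pi_1(\Sigma)$ is \emph{recursively enumerable} if some algorithm lists the words that represent its elements. For a normal subgroup, this says that the quotient is recursively presented.

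Peripheral subgroups are a basic obstruction to splitting a surface as a connected sum. Most recently, Hughes--Kim--Miller--Nahm \cite{HKMN} disproved the Kinoshita conjecture by realizing $(\Z/2)^2$ as the peripheral subgroup of a projective plane. Their theorem, and the question of Price--Roseman \cite{PR} that they recall, are instances of a general problem: given a surface, which peripheral subgroups can its embeddings have? Theorem~\ref{thm:main} says that for orientable surfaces the only restriction is the one that comes from $\pi_1(X)$ being finitely presented.

The difficulty is to keep the genus fixed. The usual way to add a relation to a knot group is to attach a tube, which raises the genus. But a normal subgroup of the genus two surface group may need arbitrarily many normal generators, or infinitely many, while the exterior of a genus two surface always has Euler characteristic four. We show that a single relation can do the work of any finite number of them. This gives the following stronger statement.

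\begin{thm}\label{thm:higman}
Let $\Sigma$ be a closed, connected, oriented surface of positive genus, let $G$ be a finitely presented group, and let $\varphi\colon\pi_1(\Sigma)\to G$ be any homomorphism. There exist a smooth embedding of $\Sigma$ in $S^4$, with image $F$, and an injective homomorphism
\[
\iota\colon G\times\Z\to\pi_1(S^4\setminus F)
\]
which takes the generator of $\Z$ to a meridian and satisfies $\varphi_F=\iota\circ\varphi$. We may also arrange that $H_2(\pi_1(S^4\setminus F))=0$.
\end{thm}

Thus the peripheral subgroup can already be as complicated as possible in genus two.

\begin{cor}\label{cor:universal}
There is a smooth genus two surface $F\subset S^4$ whose peripheral subgroup contains a copy of every finitely presented group. No algorithm decides which loops on $F$ have push-offs that are null-homotopic in $S^4\setminus F$.
\end{cor}

At the other extreme, we obtain a strong failure of the loop theorem.

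\begin{cor}\label{cor:finite}
For every $g\geq1$ there is a smooth genus $g$ surface $F\subset S^4$ such that $\ker\varphi_F$ has finite index in $\pi_1(F)$ but contains no essential simple closed curve, and $H_2(\pi_1(S^4\setminus F))=0$. It is not a connected sum of two surfaces of positive genus. Moreover, no connected sum of $F$ with unknotted tori is a connected sum of a surface of genus less than $g$ with unknotted tori.
\end{cor}

We do not solve the realization problem for nonorientable surfaces. Our argument uses many different powers of the meridian, so it breaks down when the meridian has order two, as it does for the projective plane of \cite{HKMN}.

\begin{question}
Let $Y$ be the boundary of a tubular neighborhood of a nonorientable surface $F\subset S^4$. Let $P$ be a recursively presented quotient of $\pi_1(Y)$ such that the meridian is nonzero in $H_1(P;\Z/2)$. Is $P$ the peripheral subgroup of a surface with the same genus and normal Euler number as $F$?
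\end{question}

\subsection*{A history of peripheral subgroups}

Early work on this subject was driven by the search for irreducible surfaces, such as the torus of Asano \cite{Asano}, and by the second homology of knot groups, which is carried by the peripheral subgroup (see Litherland \cite{Litherland}). Livingston constructed stably irreducible surfaces \cite{Liv85} and indecomposable surfaces \cite{Liv88}. The new feature of Corollary~\ref{cor:finite} is that both properties hold with a virtually cyclic peripheral subgroup and trivial second homology. Kanenobu--Kazama \cite{KK} studied the realization problem for tori, where $H$ is abelian, and realized several groups with torsion. Yoshikawa \cite{Yoshikawa} studied the order of the meridian of a Klein bottle. Surfaces with aspherical complements appear in the recent preprint \cite{Asph}. These works construct particular families, and we know of no published characterization in any positive genus.

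Three ingredients of our proof come from earlier work. Lemma~\ref{lem:M} is an adaptation of the surgery method for realizing quotients of classical knot groups \cite{GA,Johnson,JL}. The use of twist-spun knots with coprime twist numbers is due to Kanenobu \cite{Kanenobu} (see also \cite{JKRS}), who showed that one relation can abelianize the group of a long connected sum of such knots. We use his idea to impose commutation relations between the summands while keeping all of them alive. Finally, commuting conjugates of a subgroup are a familiar device in the construction of acyclic groups \cite{BDH}. As in \cite{HKMN}, we show that peripheral elements survive by mapping the knot group to an amalgam.

\subsection*{Conventions}\leavevmode
\begin{enumerate}
\item Manifolds and embeddings are smooth unless we say otherwise.
\item We write $[a,b]=aba^{-1}b^{-1}$, and $\ncl{\,\cdot\,}$ for normal closure. Homology has integer coefficients by default.
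\item The meridian is always called $\mu$, and $\theta$ is the automorphism $a\mapsto\mu a\mu^{-1}$. An element is \emph{fixed} if it commutes with $\mu$.
\end{enumerate}

\subsection*{Organization}
Section~\ref{sec:construction} builds a surface $F$ from a homomorphism $\varphi$. Section~\ref{sec:proofs} computes its push-off map and deduces the results stated above.

\section{The construction}\label{sec:construction}

Fix $\Sigma$, of genus $g\geq1$, and $\varphi\colon\pi_1(\Sigma)\to G$ as in Theorem~\ref{thm:higman}. We first embed $\Sigma$ as the binding of an open book. We then sum it with twist-spun trefoils, and convert the ambient manifold to $S^4$ by surgery on $g$ carefully chosen circles.

We use three embedding theorems.
\begin{enumerate}
\item[(E1)] Every finitely generated, recursively presented group embeds in a finitely presented group \cite{Higman}.
\item[(E2)] Every finitely presented group embeds in a finitely presented acyclic group \cite{BDM}. We only need the vanishing of $H_1$ and $H_2$.
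\item[(E3)] Every countable group embeds in a finitely generated simple group \cite{Hall}.
\end{enumerate}

\subsection{Twist-spun trefoils}\label{subsec:trefoil}

By Zeeman \cite{Zeeman}, the group of the $k$-twist-spun trefoil is
\[
A=\langle\mu,\nu\mid\mu\nu\mu=\nu\mu\nu,\ [\mu^k,\nu]=1\rangle,
\]
where $\mu$ is a meridian. Write $A=\Gamma\rtimes\langle\mu\rangle$, where $\Gamma$ is the commutator subgroup. Then $\theta^k$ is the identity on $\Gamma$. Consider the elements
\[
y=\mu\nu\mu^{-2}\in\Gamma,\qquad \lambda=(\mu\nu)^3\mu^{-6}\in\Gamma.
\]

\begin{lem}\label{lem:trefoil}
Let $k\geq7$.
\begin{enumerate}
\item The elements $\theta^i\bigl(y\,\theta(y)^{-1}\bigr)$, $i\in\Z$, generate $\Gamma$.
\item The element $\lambda$ is fixed and has infinite order.
\end{enumerate}
\end{lem}

\begin{proof}
The braid relation gives $y\mu y^{-1}=\nu$, so $y\,\theta(y)^{-1}=\nu\mu^{-1}$. Since $\mu$ and $\nu\mu^{-1}$ generate $A$, the $\theta$-translates of $\nu\mu^{-1}$ generate a normal subgroup of $A$. It lies in $\Gamma$ and has cyclic quotient, so it equals $\Gamma$.

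The element $(\mu\nu)^3$ is central, so $\lambda$ is fixed. With $a=\mu\nu\mu$ and $b=\mu\nu$, the trefoil group is $\langle a,b\mid a^2=b^3\rangle$ and $\mu=b^{-1}a$. The $(2,3,k)$ triangle group gives a homomorphism from the trefoil group to $\mathrm{PSL}_2(\mathbb R)$ taking $a,b,\mu$ to elements of orders $2,3,k$. This homomorphism lifts to the universal covering group. Indeed, for any lifts $\tilde a,\tilde b$ the element $\zeta=\tilde a^2\tilde b^{-3}$ is central, and $(\zeta\tilde a)^2=(\zeta\tilde b)^3$. The lift takes $\mu^k$ to a central element, so it descends to $A$. The image of $\lambda$ is nontrivial, because in $\mathrm{PSL}_2(\mathbb R)$ it agrees with the image of $\mu^{-6}$. The universal cover of $\mathrm{PSL}_2(\mathbb R)$ is torsion-free, so $\lambda$ has infinite order.
\end{proof}

\subsection{The manifold $M$}

\begin{lem}\label{lem:M}
There exist a $3$-manifold $M$ with $\partial M=\Sigma$, a finitely presented group $U\supset G$ with $H_1(U)=H_2(U)=0$, and a homomorphism $\psi\colon\pi_1(M)\to U$ such that
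\begin{enumerate}
\item $M$ is diffeomorphic to the exterior of a genus $g$ handlebody in $S^3$, and
\item the composition $\pi_1(\Sigma)\to\pi_1(M)\xrightarrow{\psi}U$ is $\varphi$.
\end{enumerate}
\end{lem}

\begin{proof}
By (E2) and (E3), choose $G\subset G'\subset S$ with $G'$ acyclic and $S$ finitely generated and simple. We first find $M$ satisfying (1) such that $\varphi$ extends to a homomorphism $\pi_1(M)\to S$. If $\varphi$ is trivial, take $M$ to be a handlebody. Otherwise, since $\pi_1(\Sigma)$ is generated by nonseparating simple closed curves, one such curve $\beta$ has $\varphi(\beta)\neq1$. Let $V$ be a handlebody with boundary $\Sigma$ in which $\beta$ bounds a disk.

The class $\varphi_*[\Sigma]\in H_2(S)$ comes from $H_2(G')=0$. Oriented bordism agrees with homology in degree two, so $\Sigma$ bounds a compact, connected, oriented $3$-manifold $M'$ such that $\varphi$ extends to $\psi'\colon\pi_1(M')\to S$. After summing $M'$ with copies of $S^1\times S^2$, we may assume that $\psi'$ is onto.

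By the Lickorish--Wallace theorem, surgery on some framed link $L\subset M'\cup V$ gives $S^3$. By general position we may take $L$ in the interior of $M'$. Band summing a component of $L$ with a parallel copy of $\beta$ close to $\Sigma$, along a band in $M'$, changes $L$ by an isotopy in $M'\cup V$. By choosing the band, we can multiply the class of that component in $\pi_1(M')$ by any conjugate of $\beta^{\pm1}$. Now $\psi'$ is onto and $\psi'(\beta)$ normally generates $S$. So after finitely many such isotopies, which carry the framings along, every component of $L$ lies in $\ker\psi'$. Let $M$ be the result of surgery on $L\subset M'$. Then $M\cup V\cong S^3$. The homomorphism $\pi_1(M'\setminus L)\to S$ kills all meridians and longitudes of $L$, so it extends over $M$.

The pushout of $G\leftarrow\pi_1(\Sigma)\to\pi_1(M)$ is finitely presented. It maps to $S$ extending the inclusion of $G$, so $G$ injects into it. Embed the pushout in a group $U$ given by (E2).
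\end{proof}

Write $C=\pi_1(M)$. Let $b_1,\dots,b_g\in C$ be represented by the boundaries of a complete system of meridian disks of the complementary handlebody. Attaching $2$-handles to $M$ along these curves gives a $3$-ball. In particular,
\begin{equation}\label{eq:weight}
C=\ncl{b_1,\dots,b_g}.
\end{equation}

\subsection{The relations to be imposed}\label{subsec:relations}

Choose a finite presentation $U=E/R$, where $E$ is free on $c_1,\dots,c_s$. Since $U$ is perfect, each of its elements is represented by an element of $[E,E]$. Choose $v_1,\dots,v_g\in[E,E]$ representing $\psi(b_1),\dots,\psi(b_g)$.

Choose a finite generating set of $C$. For each generator $x$, let $v_x\in[E,E]$ represent $\psi(x)$. By \eqref{eq:weight} we can write $x$ as a product of factors $d\,b_i^{\pm1}d^{-1}$ with $d\in C$. Let $x^*\in C*E$ be the corresponding product of the factors $d\,v_i^{\pm1}d^{-1}$.

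Let $\cR\subset C*E$ be the finite set consisting of the defining relators of $U$ and the elements $x^*v_x^{-1}$. If $\Psi\colon C*E\to U$ is given by $\psi$ on $C$ and by the quotient map on $E$, then
\begin{equation}\label{eq:Rtrivial}
\Psi(\rho)=1\quad\text{for all }\rho\in\cR.
\end{equation}
Write each $\rho\in\cR$ as a product of \emph{syllables} $d\,c_j^{\pm1}d^{-1}$ with $d\in C$. Number the occurrences of syllables in all of these products together by $\ell=1,\dots,n$. We write the $\ell$th syllable as
\[
d_\ell\,c_{j(\ell)}^{\pm1}\,d_\ell^{-1},
\]
and let $\rho(\ell)\in\cR$ be the element in which it occurs.

\subsection{A knotted binding}

Consider the closed $4$-manifold
\[
Z=\partial(M\times D^2)=(M\times S^1)\cup(\Sigma\times D^2).
\]
We have $\pi_1(Z)=C$, and the complement of $\Sigma\times\{0\}$ has fundamental group $C\times\langle\mu\rangle$.

Let $m=2s(n+1)+|\cR|$, and choose distinct primes $k_1,\dots,k_m\geq7$. Let $F\subset Z$ be the connected sum of $\Sigma\times\{0\}$ with the $k_i$-twist-spun trefoils for $i=1,\dots,m$, formed in a small ball. Write $\Gamma_i,y_i,\lambda_i$ for the objects of Subsection~\ref{subsec:trefoil} that belong to the $i$th summand. By Seifert--van Kampen,
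\begin{equation}\label{eq:Pi0}
\Pi_0:=\pi_1(Z\setminus F)=(C*\Gamma_1*\cdots*\Gamma_m)\rtimes\langle\mu\rangle,
\end{equation}
where $\mu$ centralizes $C$. The map $\Pi_0\to\pi_1(Z)=C$ is the identity on $C$ and kills $\mu$ and every $\Gamma_i$.

\subsection{The surgery circles}\label{subsec:circles}

We give the $m$ fixed elements $\lambda_1,\dots,\lambda_m$ the second set of names
\[
p_{j,\ell},\ \ q_{j,\ell}\quad(1\leq j\leq s,\ 0\leq\ell\leq n),\qquad\quad t_\rho\quad(\rho\in\cR).
\]
We do this so that the $2s$ elements $p_{j,0}$ and $q_{j,0}$ are the last ones in the list $\lambda_1,\dots,\lambda_m$. Their indices $i>m-2s$ are the \emph{test indices}. Define a homomorphism $C*E\to\Pi_0$, written $a\mapsto\bar a$, to be the identity on $C$ and to satisfy
\[
\bar c_j=[p_{j,0},q_{j,0}].
\]
Every element of its image is fixed. For $i=1,\dots,m$, define a fixed element $r_i$ by
\begin{equation}\label{eq:r}
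r_i=\begin{cases}
p_{j,\ell}^{-1}\,p_{j,\ell+1}&\text{if }\lambda_i=q_{j,\ell}\text{ and }\ell<n,\\
q_{j,\ell-1}^{-1}\,q_{j,\ell}&\text{if }\lambda_i=p_{j,\ell}\text{ and }\ell>0,\\
\bar\rho&\text{if }\lambda_i=t_\rho,\\
1&\text{otherwise.}
\end{cases}
\end{equation}

To the $\ell$th syllable we assign the two indices $e$ with $\lambda_e\in\{p_{j(\ell),\ell},\,q_{j(\ell),\ell}\}$, and for both of them we define the fixed element
\[
h_e=t_{\rho(\ell)}\,d_\ell.
\]
Let $I$ be the set of all indices assigned to syllables. Different syllables receive different indices, and every element of $I$ is smaller than every test index. Taking products in increasing order, put
\begin{equation}\label{eq:z}
z_i=\begin{cases}
\Bigl(\prod_{e\in I}h_ey_eh_e^{-1}\Bigr)\,r_i&\text{if $i$ is a test index},\\
r_i&\text{otherwise,}
\end{cases}
\qquad
W_i=[y_i^{-1},z_i],\qquad W=W_1\cdots W_m.
\end{equation}
In all cases,
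\begin{equation}\label{eq:triangular}
\text{$z_i$ is a product of fixed elements and elements of the groups $\Gamma_e$ with $e<i$.}
\end{equation}
Finally, set $w_1=W\bar v_1$ and $w_i=\bar v_i$ for $2\leq i\leq g$. Choose disjoint embedded circles $\gamma_1,\dots,\gamma_g\subset Z\setminus F$ representing the conjugacy classes of $b_1w_1^{-1},\dots,b_gw_g^{-1}$.

\begin{rem}[Choice of the word $W$]
Surgery on $\gamma_1$ forces $W$ to be fixed. Because the periods $k_i$ are coprime, this one condition breaks up into many commutation relations. However, a test summand can be made to commute in this way with just one conjugate of each other summand. The first two lines of \eqref{eq:r} get around this by expressing $\bar c_j$ in many disjoint pairs of summands, one pair for each syllable.
\end{rem}

\subsection{The ambient manifold}

\begin{lem}\label{lem:S4}
For suitable framings, surgery on $\gamma_1,\dots,\gamma_g$ turns $Z$ into a manifold diffeomorphic to $S^4$. The resulting genus $g$ surface $F\subset S^4$ has group
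\[
\Pi=\Pi_0/\ncl{b_1w_1^{-1},\dots,b_gw_g^{-1}},
\]
and its push-off map is the composition $\pi_1(\Sigma)\to C\to\Pi$.
\end{lem}

\begin{proof}
Attaching $g$ three-dimensional $2$-handles to $M$ gives $B^3$. Taking the product with $D^2$, we see that attaching $g$ five-dimensional $2$-handles to $M\times D^2$ gives $B^5$. So there is a framed link in $Z$, with components representing $b_1,\dots,b_g$, on which surgery gives $S^4$.

The elements $y_i$ and $\bar c_j$ are trivial in $\pi_1(Z)$, and hence so is each $w_i$. Therefore $\gamma_1\cup\dots\cup\gamma_g$ is homotopic in $Z$ to this link. Homotopic links of circles in a $4$-manifold are ambiently isotopic, and we transport the framings along such an isotopy. This proves the first claim. The isotopy may cross $F$, but we use it only to identify the ambient manifold.

The formula for $\Pi$ follows from Seifert--van Kampen. The linking number homomorphism $\Pi\to\Z$ sends $\mu$ to $1$ and kills $C$ and the $\Gamma_i$, since this assignment respects the relations. Every element of $\pi_1(\Sigma)$ is represented by a loop that avoids the disk where the connected sum was formed. Its parallel copy in $\Sigma\times\{1\}\subset M\times S^1$ represents an element of $C$, so it has linking number zero with $F$ and is the push-off.
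\end{proof}

\section{The proofs}\label{sec:proofs}

\subsection{Realizing peripheral subgroups}

The group $\Pi$ is large, and we will not try to describe all of it. We need only the following.

\begin{thm}[Main computation]\label{thm:comp}
There is an injective homomorphism $\iota\colon U\times\Z\to\Pi$ which takes the generator of $\Z$ to $\mu$, such that the natural map $C\to\Pi$ equals $\iota\circ\psi$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:higman} assuming Theorem~\ref{thm:comp}]
Restrict $\iota$ to $G\times\Z$. Lemmas~\ref{lem:M} and~\ref{lem:S4} give $\varphi_F=\iota\circ\varphi$.

Let $X$ be the exterior of $F$. The map $H_2(\partial X)\to H_2(X)$ is onto by Mayer--Vietoris, and $H_2(X)\to H_2(\Pi)$ is onto by Hopf's theorem. The map $\pi_1(\partial X)\to\Pi$ factors through $U\times\Z$, and $H_2(U\times\Z)\cong H_2(U)\oplus H_1(U)=0$. Hence $H_2(\Pi)=0$.
\end{proof}

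\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:comp}]
The peripheral subgroup of $F$ is isomorphic to $(\pi_1(\Sigma)/\ker\varphi_F)\times\Z$, so it suffices to prove (2). There is nothing to prove when $\Sigma$ is a sphere.

A locally flat surface has a tubular neighborhood \cite[Section~9.3]{FQ}. Its exterior is a compact manifold, so its group is finitely presented. The words that are trivial in a finitely presented group can be listed, and so $\ker\varphi_F$ is recursively enumerable.

Conversely, let $N\subset\pi_1(\Sigma)$ be normal and recursively enumerable. By (E1), $\pi_1(\Sigma)/N$ embeds in a finitely presented group $G$. Theorem~\ref{thm:higman}, applied to the resulting homomorphism $\pi_1(\Sigma)\to G$, gives a smooth surface with $\ker\varphi_F=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
There are four steps. The first three take place in $\Pi$, and in them we use the same names for elements and subgroups of $\Pi_0$ and for their images.

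\medskip
\noindent\textbf{Step 1} (Separate the relations)\textbf{.}
We claim that the following hold in $\Pi$:
\begin{align}
&b_i=\bar v_i\quad\text{for }i=1,\dots,g;\label{eq:a}\\
&\lambda_i\text{ commutes with }r_i\quad\text{for }i=1,\dots,m;\label{eq:b}\\
&\lambda_i\text{ commutes with }h_e\lambda_eh_e^{-1}\quad\text{for every test index $i$ and every }e\in I.\label{eq:c}
\end{align}
For each $i$, choose an integer that is $1$ modulo $k_i$ and $0$ modulo every other $k_e$, and let $\theta_i$ be the corresponding power of $\theta$. The automorphism $\theta_i$ of $\Pi$ agrees with $\theta$ on $\Gamma_i$. It is the identity on $\Gamma_e$ for $e\neq i$, and on all fixed elements.

The relation $b_1=w_1$ shows that $W=b_1\bar v_1^{-1}$ is fixed. We prove by downward induction on $i$ that $\Gamma_i$ commutes with $z_i$, which implies $W_i=1$. Suppose that $W_{i+1}=\dots=W_m=1$, so that $W=W_1\cdots W_i$. By \eqref{eq:triangular}, $\theta_i$ fixes $z_i$ and $W_1,\dots,W_{i-1}$. It also fixes $W$, and therefore it fixes $W_iz_i=y_i^{-1}z_iy_i$. That is,
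\[
\theta(y_i)^{-1}\,z_i\,\theta(y_i)=y_i^{-1}z_iy_i,
\]
so $y_i\theta(y_i)^{-1}$ commutes with $z_i$. The centralizer of $z_i$ is $\theta_i$-invariant. By Lemma~\ref{lem:trefoil}(1), it contains $\Gamma_i$. This completes the induction. Hence $W=1$, which proves \eqref{eq:a}. We have also proved \eqref{eq:b} for all indices other than the test indices.

Let $i$ be a test index, and let $D$ be the centralizer of $\Gamma_i$. This subgroup is $\theta$-invariant and contains $z_i$. Let $e$ be the least element of $I$, and write $z_i=h_ey_eh_e^{-1}z'$. Both $h_e$ and $z'$ are fixed by $\theta_e$, so $D$ contains
\[
z_i\,\theta_e(z_i)^{-1}=h_e\,y_e\theta(y_e)^{-1}\,h_e^{-1}.
\]
Applying powers of $\theta$ and Lemma~\ref{lem:trefoil}(1), we find that $h_e\Gamma_eh_e^{-1}\subset D$. In particular $z'\in D$, and we can repeat the argument with $z'$ and the next element of $I$. In the end $D$ contains $h_e\Gamma_eh_e^{-1}$ for all $e\in I$, and it contains $r_i$. This proves \eqref{eq:c} and the remaining cases of \eqref{eq:b}.

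\medskip
\noindent\textbf{Step 2} (Show that each $\bar c_j$ commutes with each $\bar\rho$)\textbf{.}
In any group, $[a,b]=[a',b]$ if $b$ commutes with $a^{-1}a'$, and $[a,b]=[a,b']$ if $a$ commutes with $b^{-1}b'$. So \eqref{eq:b} and the first two lines of \eqref{eq:r} give
\[
[p_{j,\ell},q_{j,\ell}]=[p_{j,\ell+1},q_{j,\ell}]=[p_{j,\ell+1},q_{j,\ell+1}]\qquad(0\leq\ell<n).
\]
Consequently
\begin{equation}\label{eq:chain}
\bar c_j=[p_{j,\ell},q_{j,\ell}]\quad\text{for all }\ell=0,\dots,n.
\end{equation}

Let $i$ be a test index, let $\rho\in\cR$, and suppose that the $\ell$th syllable occurs in $\rho$. By \eqref{eq:c}, $\lambda_i$ commutes with the conjugates of $p_{j(\ell),\ell}$ and $q_{j(\ell),\ell}$ by $t_\rho d_\ell$. By \eqref{eq:chain}, it therefore commutes with
\[
t_\rho\,\bigl(d_\ell\,\bar c_{j(\ell)}^{\,\pm1}\,d_\ell^{-1}\bigr)\,t_\rho^{-1}.
\]
Multiplying over the syllables of $\rho$ shows that $\lambda_i$ commutes with $t_\rho\bar\rho\,t_\rho^{-1}$. This element equals $\bar\rho$, by \eqref{eq:b} and the third line of \eqref{eq:r}. Thus every $p_{j,0}$ and $q_{j,0}$ commutes with $\bar\rho$, and so
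\begin{equation}\label{eq:central}
[\bar c_j,\bar\rho]=1\quad\text{for all }j=1,\dots,s\text{ and all }\rho\in\cR.
\end{equation}

\medskip
\noindent\textbf{Step 3} (Define $\iota$ and factor the map $C\to\Pi$)\textbf{.}
The subgroup $[E,R]$ is normally generated in $E$ by the commutators of the $c_j$ with the defining relators of $U$. These relators belong to $\cR$, so by \eqref{eq:central} the map $v\mapsto\bar v$ kills $[E,R]$. Since $H_1(U)=0$, the map $[E,E]/[E,R]\to U$ is onto. By Hopf's formula its kernel is $H_2(U)=0$. We therefore have a homomorphism
\[
\iota\colon U\to\Pi,\qquad\iota(u)=\bar v\quad\text{for any }v\in[E,E]\text{ representing }u.
\]
Its image consists of fixed elements, so we can extend $\iota$ to $U\times\Z$ by sending the generator of $\Z$ to $\mu$.

For $x\in C$, put $f(x)=\iota(\psi(x))$ and $\delta(x)=x\,f(x)^{-1}\in\Pi$. We must show that $\delta$ is identically $1$. Let $C'$ be the set of $x\in C$ for which $\delta(x)$ centralizes $\iota(U)$. For $x,x'\in C'$ we have
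\[
\delta(xx')=x\,\delta(x')f(x)^{-1}=\delta(x)\delta(x'),\qquad
\delta(x^{-1})=f(x)^{-1}\delta(x)^{-1}f(x)=\delta(x)^{-1}.
\]
So $C'$ is a subgroup on which $\delta$ is a homomorphism.

Let $x$ be one of the generators chosen in Subsection~\ref{subsec:relations}. Equation~\eqref{eq:a} gives $\overline{x^*}=x$, and by definition $\bar v_x=f(x)$. Hence $\delta(x)=\bar\rho$ for $\rho=x^*v_x^{-1}\in\cR$, and $x\in C'$ by \eqref{eq:central}. It follows that $C'=C$, so that $\delta\colon C\to\Pi$ is a homomorphism. Finally, $\delta(b_i)=b_i\bar v_i^{-1}=1$ by \eqref{eq:a}. By \eqref{eq:weight}, $\delta$ is trivial.

\medskip
\noindent\textbf{Step 4} (Show that $\iota$ is injective)\textbf{.}
We build a group containing $U\times\Z$ and map $\Pi$ to it. We use repeatedly that the factors of a free product amalgamated along a common subgroup, and the base of an HNN extension, embed in the resulting group \cite[Section~IV.2]{LS}.

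Let $u_j\in U$ be the image of $c_j$. In the free product of $U$ with a free group on $\beta_1,\dots,\beta_s$, the elements $\beta_j$ and $u_j\beta_j$ have infinite order. Let $U'$ be the HNN extension with stable letters $\alpha_1,\dots,\alpha_s$ and relations $\alpha_j\beta_j\alpha_j^{-1}=u_j\beta_j$. Then $U\subset U'$, the elements $\alpha_j$ and $\beta_j$ have infinite order, and
\[
[\alpha_j,\beta_j]=u_j.
\]
Now enlarge $U'$ in three stages.
\begin{itemize}
\item Let $L_0$ be obtained from $U'$ by amalgamating, one at a time, each $\Gamma_i$ for which $\lambda_i$ is some $p_{j,\ell}$ or $q_{j,\ell}$. We identify $p_{j,\ell}$ with $\alpha_j$ and $q_{j,\ell}$ with $\beta_j$.
\item Let $L_1=L_0\wr\langle\tau\rangle$ be the restricted wreath product with an infinite cyclic group, and regard $L_0$ as the factor indexed by the identity. Then $L_0$ commutes with $\tau L_0\tau^{-1}$.
\item Let $L_2$ be obtained from $L_1$ by amalgamating each remaining $\Gamma_i$, identifying $\lambda_i=t_\rho$ with $\tau$.
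\end{itemize}
By Lemma~\ref{lem:trefoil}(2), every amalgamation is along an infinite cyclic subgroup of both factors. Hence $U$ embeds in $L_2$. Since the $\lambda_i$ are fixed, the automorphisms $\theta$ of the groups $\Gamma_i$ extend to an automorphism of $L_2$. It is the identity on $U'$ and on $\tau$, and it acts factor by factor on the base of the wreath product. Use it to form $\Omega=L_2\rtimes\langle\mu\rangle$, with $\mu$ of infinite order. Then $\Omega$ contains $U\times\langle\mu\rangle$.

By \eqref{eq:Pi0}, there is a homomorphism $\Phi\colon\Pi_0\to\Omega$ given by $\psi$ on $C$, by the inclusion on each $\Gamma_i$, and by $\mu\mapsto\mu$. We have $\Phi(\bar c_j)=[\alpha_j,\beta_j]=u_j$, so
\begin{equation}\label{eq:Phi}
\Phi(\bar a)=\Psi(a)\quad\text{for all }a\in C*E.
\end{equation}
We check that $\Phi$ descends to $\Pi$. First, $\Phi(r_i)=1$ for all $i$. In the first two lines of \eqref{eq:r} this holds because $\Phi(p_{j,\ell})$ and $\Phi(q_{j,\ell})$ do not depend on $\ell$. In the third line it follows from \eqref{eq:Rtrivial} and \eqref{eq:Phi}. Thus $\Phi(W_i)=1$ if $i$ is not a test index. Next, if $e\in I$ is assigned to the $\ell$th syllable, then
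\[
\Phi(h_ey_eh_e^{-1})=\tau\,\psi(d_\ell)\,y_e\,\psi(d_\ell)^{-1}\,\tau^{-1}\in\tau L_0\tau^{-1}.
\]
For a test index $i$ we therefore have $\Phi(z_i)\in\tau L_0\tau^{-1}$ and $\Phi(y_i)\in L_0$, and again $\Phi(W_i)=1$. Hence $\Phi(W)=1$, and
\[
\Phi(w_i)=\Psi(v_i)=\psi(b_i)=\Phi(b_i)\qquad(i=1,\dots,g).
\]
So $\Phi$ descends to $\Pi$. By \eqref{eq:Phi}, the composition $\Phi\circ\iota$ is the inclusion of $U\times\Z$ in $\Omega$. Therefore $\iota$ is injective.
\end{proof}

\subsection{Large and small peripheral subgroups}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
By Higman \cite{Higman}, some finitely presented group contains all finitely presented groups. It embeds in a finitely presented group $H$ with two generators \cite[Theorem~IV.3.1]{LS}. The genus two surface group maps onto a free group of rank two, and hence onto $H$. Apply Theorem~\ref{thm:main} to the kernel. An algorithm as in the statement would solve the word problem in $H$, and so in every finitely presented group. This contradicts the Novikov--Boone theorem.
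\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
We use a standard finite quotient of the surface group (see \cite{Liv00}). Let $N_1$ be the kernel of $\pi_1(\Sigma)\to H_1(\Sigma;\Z/2)$, with corresponding cover $\widetilde\Sigma$. Let $N$ be the kernel of $N_1\to H_1(\widetilde\Sigma;\Z/2)$. Then $N$ is normal and of finite index in $\pi_1(\Sigma)$.

A nonseparating simple closed curve does not lie in $N_1$. Let $\sigma$ be an essential separating simple closed curve. It lifts to $\widetilde\Sigma$. Both sides of $\sigma$ have positive genus, so each component of the preimage of either side covers it with degree at least four, and has at least four boundary circles. The graph dual to the preimage of $\sigma$ is thus a finite graph with no vertex of valence one, and it contains a cycle. So some lift of $\sigma$ is nonseparating. Since $N$ is normal, $\sigma\notin N$.

Apply Theorem~\ref{thm:higman} with $G=\pi_1(\Sigma)/N$. This gives $F$ with $\ker\varphi_F=N$ and $H_2(\pi_1(S^4\setminus F))=0$. Suppose that $F$ were a connected sum of two surfaces of positive genus. The splitting $3$-sphere would meet $F$ in an essential simple closed curve that is unknotted in that $3$-sphere. Its push-off would bound a disk in $S^4\setminus F$, which is impossible.

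Finally, connected sum with an unknotted torus changes neither the knot group nor the image of the push-off map. For $F$ this image maps onto $(\Z/2)^{2g}$. For a surface of genus less than $g$ it is generated by at most $2g-2$ elements. This proves the last claim.
\end{proof}

\end{document}
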